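\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathrm e}
\newcommand{\hf}{\tfrac12}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\tr}{\mathsf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Harmonic functions and Wiener--Hopf factorization]
{Nonnegative harmonic functions on the Young graph and Wiener--Hopf factorization}
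\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodin and Olshanski attached harmonic functions on the Young graph to multiplicative functionals on the algebra of shifted symmetric functions, and gave examples in which the function is nonnegative. We find all functionals with this property. The main series comes from the Wiener--Hopf factorization of $1+1/\Xi$, where $\Xi$ is a Laguerre--P\'olya function vanishing at the half-integers. It has infinitely many parameters and contains the $z$-measures. The remaining functionals are given by translated Edrei--Thoma products or live on hook diagrams.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Y$ for the set of Young diagrams, and $\lambda\searrow\mu$ if $\lambda$ is $\mu$ with one more box. These pairs are the edges of the \emph{Young graph}. A function $\varphi$ on $\Y$ is \emph{harmonic} if
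\[
\varphi(\mu)=\sum_{\lambda:\,\lambda\searrow\mu}\varphi(\lambda),\qquad \mu\in\Y .
\]
Nonnegative harmonic functions with $\varphi(\varnothing)=1$ encode the normalized positive definite class functions on the infinite symmetric group. By \cite{T}, \cite{VK}, they are the mixtures
\begin{equation}\label{poisson}
\varphi(\mu)=\int s_\mu(\omega)\,P(d\omega),
\end{equation}
where $P$ is a probability measure on the set of specializations $\omega$ that are nonnegative on all Schur functions and send $s_{(1)}$ to $1$.

Borodin and Olshanski \cite{BO} found an algebraic source of explicit nonextreme harmonic functions. Let $\Lambda^*$ be the algebra of shifted symmetric functions and $s^*_\mu$ the shifted Schur functions \cite{OO}. Let $\rho:\Lambda^*\to\C$ be a multiplicative functional such that $t=-\rho(s^*_{(1)})$ differs from $0,-1,-2,\dots$. Then
\begin{equation}\label{phi}
\varphi_\rho(\mu)=\frac{(-1)^{n}\rho(s^*_\mu)}{(t)_n},\qquad n=|\mu|,
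\end{equation}
is harmonic \cite[Proposition 1.3]{BO}. We call $\rho$ \emph{admissible} if $t$ is as above and $\varphi_\rho\ge0$.

Three families of admissible functionals appear in \cite{BO}. The principal one \cite[Theorem 2.1, Proposition 2.5]{BO} has two parameters $z,z'$ and produces the $z$-measures of \cite{KOV}. The other two \cite[\S\S6.1, 6.2]{BO} produce functions that vanish on all diagrams with a long diagonal.

The $z$-measures have been studied from many sides. Rozhkovskaya \cite{Ro} characterized them by the property of being products over boxes. Borodin, Olshanski and Strahov \cite{BOS} derived their determinantal structure from the Giambelli formula. In another direction, analogs of the Edrei--Thoma theorem have been proved for Macdonald functions \cite{Mat} and for several inhomogeneous families \cite{Y}, \cite{Mar}, \cite{GY}. These results do not cover the functions $(-1)^{|\mu|}s^*_\mu$, and we know of no earlier description of the admissible functionals.

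In this paper we give such a description (Theorem \ref{main}). The list has three series. In the first, the generating series of the one-row values of $\rho$ diverges. It is the asymptotic expansion of a factor $H$ in
\[
H(u)E(-u)=1+\frac1{A(u)B(-u)} ,
\]
where $A$ and $B$ are arbitrary Laguerre--P\'olya functions that vanish at $-\hf,-\tfrac32,\dots$ and are positive near $+\infty$. The $z$-measures arise when $1/A$ and $1/B$ are suitable products of two gamma functions. The second series consists of translated Edrei--Thoma products and contains the other two families of \cite{BO}. The third is elementary and accounts for all $t\notin(0,\infty)$. As a consequence, we determine which negative binomial mixtures of coherent systems are Giambelli compatible (Corollary \ref{giam}). The Jack, Kingman and Schur graphs of \cite{BO} are not treated here.

Our method is to pack the values of $\rho$ on hooks into a totally nonnegative kernel on the half-line. We borrow two classical ideas. Poles are removed one at a time, as in \cite{ASW}. The Laguerre--P\'olya class is recognized by counting sign changes on polynomials, as in \cite{S2}.

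The kernel is introduced in \S1, and the main theorem is stated in \S2. In \S3 we prove that the first two series are admissible. In \S\S4--5 we show that there is nothing else for $t>0$, and \S6 deals with the other values of $t$. The classical results that we use, labelled (A1)--(A9), are stated in \S7.

\section{The hook kernel}

A matrix or kernel is \emph{totally nonnegative} (TN) if all its minors, with both sets of indices in increasing order, are nonnegative. Half-integers are the elements of $\Z+\hf$. We write $\hat f(u)=\int_0^\infty \ee^{-ux}f(x)\,dx$. The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\tr$ denotes transposition.

Fix a multiplicative functional $\rho$ and put $\psi(\mu)=(-1)^{|\mu|}\rho(s^*_\mu)$. Let $\psi_{pq}$ be the value of $\psi$ at the hook $(p\,|\,q)=(p+1,1^q)$, so that $\psi_{00}=t$. By \cite[Theorem 9.1]{OO} and \cite[Proposition 1.7 and (2.7)]{ORV},
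\begin{gather}
(t+|\mu|)\,\psi(\mu)=\sum_{\lambda\searrow\mu}\psi(\lambda),\label{pieri}\\
\psi(p_1,\dots,p_d\,|\,q_1,\dots,q_d)=\det[\psi_{p_iq_j}],\label{giambelli}\\
\psi_{p+1,q}+\psi_{p,q+1}-(p+q+1)\psi_{pq}=\psi_{p0}\,\psi_{0q}.\label{hooks}
\end{gather}
Consider the following formal series in $1/u$:
\[
H_\rho(u)=1+\sum_{p\ge0}\frac{\psi_{p0}}{(u+\hf)_{p+1}},\qquad
E_\rho(u)=1+\sum_{q\ge0}\frac{\psi_{0q}}{(u+\hf)_{q+1}} .
\]
We recall some facts from \cite[\S\S1--2]{ORV}. Every series with constant term $1$ equals $H_\rho$ for exactly one $\rho$, and $H_\rho(u)E_\rho(-u)=1$. Transposing all diagrams gives another multiplicative functional, with $H_\rho$ and $E_\rho$ exchanged. If $\rho$ is evaluation at $(x_1,\dots,x_l,0,\dots)$, then
\begin{equation}\label{eval}
H_\rho(u)=\prod_{i=1}^l\frac{u+\hf-i}{u+\hf-i+x_i}.
\end{equation}

Put $w_p(x)=\ee^{-x/2}(1-\ee^{-x})^p/p!$ for $p\ge0$, and $w_p=0$ for $p<0$. Then
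\begin{equation}\label{w}
\hat w_p(u)=\frac1{(u+\hf)_{p+1}},\qquad
w_p'=w_{p-1}-(p+\hf)w_p,\qquad
(\partial+\hf)_j\,w_p=\ee^{-jx}w_{p-j}.
\end{equation}
The \emph{hook kernel} of $\rho$ is the formal power series
\[
M(x,y)=\sum_{p,q\ge0}\psi_{pq}\,w_p(x)w_q(y).
\]
Set $h(x)=M(x,0)$ and $e(y)=M(0,y)$. By \eqref{hooks} and \eqref{w},
\begin{equation}\label{ric}
(\partial_x+\partial_y)M(x,y)=h(x)e(y),\qquad
H_\rho(u)=1+\sum_{p\ge0}\frac{h^{(p)}(0)}{u^{p+1}} .
\end{equation}
For the \emph{Taylor matrix} $S_{pq}=\partial_x^p\partial_y^qM(0,0)$, the differential equation says
\begin{equation}\label{taylor}
S_{p+1,q}+S_{p,q+1}=S_{p0}S_{0q}.
\end{equation}
Hence a solution $M$ is determined by $h$. Induction on $j$ also gives
\begin{equation}\label{flag}
\partial_y^jM(x,0)\in(-1)^jh^{(j)}(x)+\operatorname{span}\{h,h',\dots,h^{(j-1)}\}.
\end{equation}

\begin{proposition}\label{basic}
{\rm(i)} If $\rho$ is admissible and $t>-1$ is real, then $M$ is real analytic on $[0,\infty)^2$ and
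$|M(x,y)|\le|t|\exp\bigl(t\max(x,y)+\hf|x-y|\bigr)$.

{\rm(ii)} For $t>0$, $\rho$ is admissible if and only if $[\psi_{pq}]$ is TN. In that case all the kernels $(\partial_x+\hf)_jM$, $j\ge0$, are TN.

{\rm(iii)} For admissible $\rho$, the function $\varphi_\rho$ has a zero if and only if $H_\rho$ is rational.
\end{proposition}

\begin{proof}
(i) We have $\sum_{|\lambda|=n}\dim\lambda\,\varphi_\rho(\lambda)=1$ and $\dim(p\,|\,q)=\binom{p+q}p$. Therefore
\[
\sum_{p,q}\frac{|\psi_{pq}|}{p!\,q!}\,z^{p+q}\le\sum_{n\ge1}\frac{|(t)_n|}{(n-1)!}z^{n-1}=|t|(1-z)^{-t-1},\qquad 0\le z<1 .
\]
Take $z=1-\ee^{-\max(x,y)}$.

(ii) Use \eqref{giambelli}, the last identity in \eqref{w}, and (A1).

(iii) If $\varphi_\rho(\mu)=0$, then $\varphi_\rho$ vanishes on all diagrams containing $\mu$. So by \eqref{giambelli}, $\varphi_\rho$ has a zero if and only if $[\psi_{pq}]$ has finite rank. The matrix $S$ differs from $[\psi_{pq}]$ by unitriangular factors. By \eqref{flag}, its rank is finite if and only if $h$ is an exponential polynomial.
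\end{proof}

In the situation of (i), extend $h$ and $e$ by zero to negative arguments. Integration of \eqref{ric} gives, for $x\ne y$,
\begin{equation}\label{LU}
M(x,y)=h(x-y)+e(y-x)+\int_0^\infty h(x-s)e(y-s)\,ds .
\end{equation}
Thus $1+M=\bH\bE^\tr$ on each $L^2(0,\tau)$, where $\bH f=f+h*f$ and $\bE f=f+e*f$ are Volterra operators. Their symbols are $H=1+\hat h$ and $E=1+\hat e$. By Watson's lemma, $H_\rho$ is the asymptotic expansion of $H$ at $+\infty$.

By the \emph{shift by $c\in\R$} we mean multiplication of a kernel by $\ee^{-c(x-y)}$. It preserves total nonnegativity and the equation in \eqref{ric}. It replaces $H(u)$ and $E(u)$ by $H(u+c)$ and $E(u-c)$.

Finally, we recall Fredholm's formulas. Let $K$ be a continuous TN kernel on $[0,\infty)^2$. For tuples $\mathbf x,\mathbf y$ write $K(\mathbf x;\mathbf y)=\det[K(x_i,y_j)]$. Let $\int_Id\mathbf s$ denote the sum over $n\ge0$ of the integrals over increasing $n$-tuples in an interval $I$. The operator $(1+K)_\tau$ on $L^2(0,\tau)$ has determinant $Z_\tau=\int_{(0,\tau)}K(\mathbf s;\mathbf s)\,d\mathbf s\ge1$, so it is invertible. The kernel
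\[
Q_\tau(x,y)=K(x,y)-\bigl\langle K(x,\cdot),(1+K)_\tau^{-1}K(\cdot,y)\bigr\rangle,\qquad x,y\ge0,
\]
satisfies
\begin{equation}\label{fred}
Q_\tau(\mathbf x;\mathbf y)=Z_\tau^{-1}\int_{(0,\tau)}K(\mathbf s,\mathbf x;\mathbf s,\mathbf y)\,d\mathbf s ,
\end{equation}
and $(1+K)^{-1}_\tau=1-Q_\tau$ on $(0,\tau)$.

\begin{lemma}\label{resolvent}
Let $K$ be a continuous TN kernel, and let $f,g$ be continuous with compact support. Then $\langle g,(1+K)_\tau^{-1}f\rangle$ stays bounded as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Let $x,y\le T<\tau$. Split $\mathbf s$ into $\mathbf s'\subset(0,T]$ and $\mathbf s''\subset(T,\tau)$. After sorting rows and columns, (A4) gives
\[
|K(\mathbf s,x;\mathbf s,y)|\le|K(\mathbf s',x;\mathbf s',y)|\,K(\mathbf s'';\mathbf s'').
\]
The integral of the last factor is at most $Z_\tau$. By Hadamard's inequality, the integral of the first is bounded by a constant depending only on $T$. So $Q_\tau$ is bounded on $[0,T]^2$, uniformly in $\tau$.
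\end{proof}

\section{The three series}

The Laguerre--P\'olya class $\LP$ consists of the entire functions
\[
Cu^m\ee^{-\gamma u^2+\delta u}\prod_i(1-u/\xi_i)\ee^{u/\xi_i},\qquad
C,\xi_i\in\R\setminus\{0\},\quad\gamma\ge0,\quad\delta\in\R,\quad\sum\xi_i^{-2}<\infty .
\]
Let $\mathcal A$ be the set of functions in $\LP$ that vanish at all negative half-integers and are positive for all large real $u$. Take $A,B\in\mathcal A$, with zeros $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$ repeated according to multiplicity. Put
\[
\Xi(u)=A(u)B(-u).
\]
Then $\Xi(u)/\cos\pi u\in\LP$. The product formula shows that, for $y>0$,
\begin{equation}\label{mono}
|\Xi(x+iy)|\text{ strictly increases with }y,\qquad
\Im\frac{\Xi'}{\Xi}(x+iy)\le-\pi\tanh\pi y .
\end{equation}
It also shows that $1/\Xi$, and hence its derivative, decays exponentially in every vertical strip.

Let $c\in\R$ be such that $\Xi(1+\Xi)$ has no zeros on the line $\Re v=c$. For $k=0,1,2,\dots$ set
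\begin{equation}\label{sigma}
\sigma_k=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{v^k\,\Xi'(v)\,dv}{\Xi(v)(1+\Xi(v))}
+\sum_{a_j>c}a_j^k-\sum_{-b_j<c}(-b_j)^k .
\end{equation}
The number $\sigma_0$ is an integer. We call $c$ \emph{neutral} if $\sigma_0=0$. By Proposition \ref{WH} below, neutral points exist and all give the same $\sigma_k$.

\begin{theorem}\label{main}
A multiplicative functional $\rho:\Lambda^*\to\C$ is admissible if and only if it belongs to one of the following series.

\smallskip
{\rm I.} There are $A,B\in\mathcal A$ such that, with $\sigma_k$ computed at a neutral point,
\begin{equation}\label{I}
H_\rho(u)=\exp\sum_{k\ge1}\frac{\sigma_k}{k\,u^k}.
\end{equation}

{\rm II.} There are $c\in\R$ and $\alpha_i,\beta_i,\gamma\ge0$ with $0<\gamma+\sum(\alpha_i+\beta_i)<\infty$ such that
\begin{equation}\label{II}
H_\rho(u)=\ee^{\gamma/(u-c)}\prod_{i\ge1}\frac{u-c+\beta_i}{u-c-\alpha_i}.
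\end{equation}
Every half-integer $\xi$ with $0<\xi<c$ must be a zero of this function, and every half-integer $\xi$ with $c<\xi<0$ must be a pole.

\smallskip
{\rm III.} $H_\rho(u)=(u+b)/(u-a)$, where $a+b\notin[0,\infty)\cup\Z$, and either $a=-\hf$, or $b=-\hf$, or both $a$ and $b$ are real and greater than $-\hf$.

\smallskip
In series {\rm I} and {\rm II} one has $t>0$. In series {\rm I} the function $\varphi_\rho$ is strictly positive.
\end{theorem}

For $c=0$, the admissibility of \eqref{II} can also be read off from the transition formula \cite[(0.4)]{ORV}. The proof of the theorem occupies \S\S3--6. It uses the following description of series I.

\begin{proposition}\label{WH}
Let $A,B\in\mathcal A$. Neutral points exist, and the $\sigma_k$ do not depend on the choice of one. A point $c$ with $\Xi(c)\ne0$ is neutral if and only if there are meromorphic functions $H,E$ on $\C$ with these properties:

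{\rm(a)} $H(u)E(-u)=1+1/\Xi(u)$;

{\rm(b)} $H(u)$ and $E(u)$ are $1+O(1/u)$ as $u\to\infty$ in any half-plane $\Re u\ge\mathrm{const}$;

{\rm(c)} $AH$ and $BE$ are entire, and have no zeros in $\Re u\ge c$ and $\Re u\ge-c$, respectively.

\noindent In that case \eqref{I} is the asymptotic expansion of $H$ in $\Re u\ge c$. The poles of $H$ are exactly the $a_j$, and those of $E$ are exactly the $b_j$.
\end{proposition}

\begin{proof}
By the residue theorem, moving $c$ to the right subtracts $\sum\zeta^k$ from $\sigma_k$, where $\zeta$ runs over the zeros of $1+\Xi$ that are crossed. Taking $k=0$, we see that none is crossed between two neutral points. This proves independence.

To prove existence, let $\vartheta$ be the continuous argument of $\Xi$ in the upper half-plane with boundary values $\pi(\#\{a_j>x\}-\#\{-b_j<x\})$. This branch exists because $A$ and $B$ are positive near $+\infty$. By \eqref{mono}, for each $y>0$ there is exactly one $x(y)$ with $\vartheta(x(y)+iy)=0$. Along this curve $\Xi>0$ and, with $L=\Xi'/\Xi$,
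\[
\frac d{dy}\log\Xi(x(y)+iy)=\frac{|L|^2}{|\Im L|}\ge\pi\tanh\pi y .
\]
So either $\Xi(u_0)=1$ at some point $u_0$ of the curve, or $\Xi>1$ on the whole curve. In the second case we let $u_0$ be a real limit point of the curve. There is one, since $\vartheta$ decreases in $x$ and its boundary values take both signs. At this point $\Xi(u_0)\ge1$ and $\vartheta(u_0)=0$.

Put $c=\Re u_0$. On the half-line $c+i[0,\infty)$ we have $|\Xi|<1$ below $u_0$ and $|\Xi|>1$ above $u_0$. Hence $1+\Xi$ has no zeros there, and its argument, started from $0$ at $c$, equals $0$ at $u_0$. Above $u_0$ the difference $\vartheta-\arg(1+\Xi)=-\arg(1+1/\Xi)$ stays in $(-\pi/2,\pi/2)$, so it tends to $0$. If $\Xi(c)\neq0$, symmetry in the real axis shows that the limit of this difference is $\pi\sigma_0$. If $\Xi(c)=0$, move $c$ slightly. The limit lies in $2\pi\Z$ and is continuous in $c$, so it remains $0$.

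Now let $c$ be any point for which \eqref{sigma} is defined, and put
\[
Y(u)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\frac{\Xi'(v)\,dv}{(u-v)\,\Xi(v)(1+\Xi(v))}
+\sum_{a_j>c}\frac1{u-a_j}-\sum_{-b_j<c}\frac1{u+b_j}.
\]
Let $Y_+$ and $Y_-$ be the restrictions of $Y$ to $\Re u>c$ and $\Re u<c$. Moving the contour a little, we continue both across the line. Each has the asymptotic expansion $\sum_{k\ge0}\sigma_ku^{-k-1}$ in its closed half-plane, and $Y_--Y_+=(\log(1+1/\Xi))'$ on the line.

If $\sigma_0=0$, define $H(u)$ for $\Re u\ge c$ and $E(-u)$ for $\Re u\le c$ by
\begin{equation}\label{logder}
\frac d{du}\log H(u)=-Y_+(u),\qquad\frac d{du}\log E(-u)=Y_-(u),
\end{equation}
with value $1$ at infinity. The residues of $Y_\pm$ are integers, so these functions are meromorphic. They satisfy (a) near the line, and we use (a) to continue them to $\C$. Properties (b) and (c) follow.

Conversely, assume (a)--(c). The functions $Y_++H'/H$ and $Y_--\frac d{du}\log E(-u)$ are holomorphic in their closed half-planes, agree on the line, and tend to $0$ at infinity. By Liouville's theorem \eqref{logder} holds, and then $H(+\infty)=1$ forces $\sigma_0=0$.

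The asymptotic expansion follows from \eqref{logder}. Finally, $(AH)(u)(BE)(-u)=1+\Xi(u)$ does not vanish at the zeros of $\Xi$. This identifies the poles.
\end{proof}

\begin{remark}
The functionals of \cite[Theorem 2.1]{BO} have, by \cite[(2.12)]{BO},
\[
H(u)=\frac{\Gamma(u+\hf)\,\Gamma(u+\hf-z-z')}{\Gamma(u+\hf-z)\,\Gamma(u+\hf-z')},\qquad
\Xi(u)=\frac{\cos\pi u\,\cos\pi(u-z-z')}{\sin\pi z\,\sin\pi z'} .
\]
The strictly positive ones lie in series I. Its simplest members, however, are
\[
H(u)=E(u)=\frac{\Gamma(\frac u2+\frac14)\,\Gamma(\frac u2+\frac34)}{\Gamma(\frac{u+1+s}2)\,\Gamma(\frac{u+1-s}2)},\qquad
\Xi(u)=\frac{\cos\pi u}{\cos\pi s},\qquad t=\frac{1-4s^2}8,
\]
with $s^2<\frac14$ real. The families of \cite[\S6.1]{BO} and \cite[\S6.2]{BO} are finite products in series II, with $c=l$ (the number of rows) and $c=0$, respectively.

We shall see in \S3 that the $H,E$ of Proposition \ref{WH} are the symbols defined in \S1. So in series I the functional determines $\Xi$ and both sequences $a_j$, $b_j$. Thus all the additional zeros of $A$ and $B$ are effective parameters, and so is the factor $C\ee^{-\gamma u^2+\delta u}$ of $\Xi$. The series \eqref{I} diverges, because $H$ has poles tending to $-\infty$. In particular, the three series are disjoint.
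\end{remark}

\begin{corollary}\label{giam}
Let $\varphi\ge0$ be harmonic with $\varphi(\varnothing)=1$, and let $t>0$, $0<\xi<1$. The probability measure on $\Y$ with weights
\[
(1-\xi)^t\,\frac{(t)_n\,\xi^n}{n!}\,\dim\lambda\;\varphi(\lambda),\qquad n=|\lambda|,
\]
is Giambelli compatible in the sense of \cite{BOS} if and only if $\varphi=\varphi_\rho$ for a functional $\rho$ of series {\rm I} or {\rm II} with this value of $t$.
\end{corollary}

\begin{proof}
By \cite[Proposition 2.3]{BOS}, compatibility means that the averages of the $s^*_\mu$ obey the Giambelli formula. By \cite[(1.12)]{BO}, these averages equal $(\xi/(1-\xi))^{|\mu|}\psi(\mu)$, where $\psi(\mu)=(t)_{|\mu|}\varphi(\mu)$. So compatibility is equivalent to \eqref{giambelli}. Relation \eqref{pieri} for a hook, combined with \eqref{giambelli}, gives \eqref{hooks}. A solution of \eqref{hooks} is determined by the numbers $\psi_{p0}$, so it comes from a multiplicative functional. Now apply Theorem \ref{main}.
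\end{proof}

\section{Positivity}

\begin{theorem}\label{suff}
Every functional of series {\rm I} or {\rm II} is admissible and has $t>0$. In series {\rm I}, $\varphi_\rho$ is strictly positive.
\end{theorem}

Call a kernel on $[0,\infty)^2$ \emph{$w$-positive} if it is the sum of a convergent series $\sum k_{pq}w_p(x)w_q(y)$ with a TN matrix $[k_{pq}]$. We start from an explicit $w$-positive kernel and obtain the hook kernel as a limit of its Schur complements.

Fix $A,B\in\mathcal A$. Since $A(u)\Gamma(u+\hf)\in\LP$, the function $1/A$ decays exponentially in vertical strips, and so does $1/B$. Define
\[
F(x)=\frac1{2\pi i}\int\frac{\ee^{ux}\,du}{A(u)},\qquad
G(x)=\frac1{2\pi i}\int\frac{\ee^{ux}\,du}{B(u)},
\]
where the integrals run over a vertical line to the right of all zeros. These functions are real analytic on $\R$. They and their derivatives are $O(\ee^{rx})$ on $\R$ for every large $r$. Put
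\[
K(x,y)=\int_0^\infty F(x-s)\,G(y-s)\,ds,\qquad K_\tau(x,y)=Q_\tau(\tau+x,\tau+y).
\]

\begin{lemma}\label{wpos}
The kernel $K$ is $w$-positive, and so is $K_\tau$ for each $\tau>0$.
\end{lemma}

\begin{proof}
By (A7), in a right half-plane $1/(A(u)\Gamma(u+\hf))$ is the two-sided Laplace transform of some $F_0$. Here $F_0$ is either a positive point mass or a function such that $F_0(r-s)$ is TN. Also, $\Gamma(u+\hf)$ is the transform of $g_0(x)=\exp(-x/2-\ee^{-x})$, and
\[
g_0(x-r)=\sum_pw_p(x)\exp\bigl((p+\hf)r-\ee^r\bigr).
\]
Hence $F(x-s)=\sum_pw_p(x)F_p(s)$, where
\[
F_p(s)=\int_\R\exp\bigl((p+\hf)r-\ee^r\bigr)F_0(r-s)\,dr
\]
is TN in $(p,s)$ by (A1). The same holds for $G$. So the coefficients $k_{pq}=\int_0^\infty F_p(s)G_q(s)\,ds$ of $K$ form a TN matrix.

Next, the binomial theorem gives
\[
w_q(\tau+x)=\sum_pw_p(x)U_\tau(p,q),\qquad U_\tau(p,q)=\ee^{-p\tau}w_{q-p}(\tau).
\]
The matrices $U_\tau$ form a semigroup and are TN by (A1). The top row of $U_\tau$ is $(w_q(\tau))_q$. For $s_1<\dots<s_n<\tau$, let $\mathcal U$ consist of the top rows of $U_{s_1},\dots,U_{s_n}$, followed by all rows of $U_\tau$. We can build $\mathcal U$ from $U_{s_1}$ by repeatedly duplicating a row and multiplying on the left by a block diagonal matrix $1\oplus U_\delta$. Hence $\mathcal U$ and $\mathcal U[k_{pq}]\,\mathcal U^\tr$ are TN.

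Now compare the coefficients of $\prod w_{p_i}(x_i)w_{q_i}(y_i)$ in \eqref{fred}, written at the points $\tau+x_i$, $\tau+y_i$. Each minor of the coefficient matrix of $K_\tau$ is seen to be $Z_\tau^{-1}$ times an integral of minors of $\mathcal U[k_{pq}]\,\mathcal U^\tr$. So it is nonnegative.
\end{proof}

Let $H,E$ be as in Proposition \ref{WH}. Both are $1+\sigma_1/u+O(u^{-2})$ in a right half-plane. So $H=1+\hat h$ and $E=1+\hat e$ for continuous functions $h,e$ of at most exponential growth. Let $\bH,\bE$ be the corresponding Volterra operators.

\begin{proposition}\label{conv}
For each $T>0$, the operator $1+K_\tau$ on $L^2(0,T)$ tends to $\bH\bE^\tr$ in norm as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Shift by a neutral point $c$. This replaces $F(x)$, $G(x)$ by $\ee^{-cx}F(x)$, $\ee^{cx}G(x)$, and $A(u)$, $B(u)$ by $A(u+c)$, $B(u-c)$. The kernel $K$ remains TN. So we may assume (a)--(c) with $c=0$.

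\emph{Step 1: a compact perturbation.} Let $W(f)$ be the Wiener--Hopf operator on $L^2(0,\infty)$ with symbol $f$ on $i\R$. Since $1/H$ is bounded and holomorphic in $\Re u\ge0$, the operator $\bH^{-1}=W(1/H)$ is bounded. Let $\bF$, $\bG$ have the kernels $F(x-s)$, $G(x-s)$, where $x,s>0$. The Laplace transform in $x$ of the kernel of $\bH^{-1}\bF$ is
\begin{equation}\label{HF}
\frac{\ee^{-us}}{A(u)H(u)}-\frac1{H(u)}\int_{-\infty}^0\ee^{-ux}F(x-s)\,dx .
\end{equation}
This function is holomorphic and $O(1/u)$ in $\Re u\ge0$, so the transform can be inverted on $i\R$. The kernel $F(x-s)$ is square integrable over $x<0<s$. Therefore $\bH^{-1}\bF-W(1/(AH))$ is a Hilbert--Schmidt operator. The same applies to $\bE^{-1}\bG$. Put
\[
X=\bH^{-1}(\bE^{-1})^\tr+(\bH^{-1}\bF)(\bE^{-1}\bG)^\tr .
\]
By (A9), modulo compact operators $X$ is the Wiener--Hopf operator with symbol
\[
\frac{1+1/\Xi(u)}{H(u)E(-u)}=1 .
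\]
So $X=1+R$ with $R$ compact.

Let $P_\tau$ be the projection onto $L^2(0,\tau)$, and let $X_\tau=1+P_\tau RP_\tau$. Then $X_\tau\to X$ in norm. By triangularity,
\begin{equation}\label{Xtau}
X_\tau=\bH^{-1}(1+K)_\tau(\bE^{-1})^\tr\quad\text{on }L^2(0,\tau).
\end{equation}
In particular, $X_\tau$ is invertible.

\emph{Step 2: the vectors $\bH^{-1}f$ and $\bH^{-1}Kf$, $f\in C_c(0,\infty)$, span a dense subspace.} In the right half-plane, $1/H$ is a finite Blaschke product times a bounded holomorphic function with bounded inverse. So the closure of the vectors $\bH^{-1}f$ consists of the functions whose Laplace transforms vanish at the positive zeros of $A$, with multiplicities.

Put $g=\bG^\tr f$, so that $Kf=\bF g$. By \eqref{HF}, the transform of $\bH^{-1}Kf$ has the same jets at these zeros as $\hat g/(AH)$. It suffices to show that the jets of $\hat g$ take all values. If they do not, there is an exponential polynomial $\eta\ne0$ such that $\int_0^\infty\eta(s)G(y-s)\,ds=0$ for all $y>0$. But this integral is real analytic in $y\in\R$, and its two-sided Laplace transform is $\hat\eta/B\neq0$. This is a contradiction.

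By symmetry, the vectors $\bE^{-1}f$ and $\bE^{-1}K^\tr f$ also span a dense subspace.

\emph{Step 3: $\|X_\tau^{-1}\|$ is bounded as $\tau\to\infty$.} Suppose that it tends to infinity along a sequence, and put $N_\tau=X_\tau^{-1}/\|X_\tau^{-1}\|$. Then $XN_\tau$ and $N_\tau X$ tend to $0$ in norm, so $N_\tau=RN_\tau R+o(1)$. Pass to a weakly convergent subsequence. Since $R$ is compact, it converges in norm. Its limit $N$ satisfies $\|N\|=1$ and $XN=NX=0$.

Let $f,g\in C_c(0,\infty)$. By \eqref{Xtau} and Lemma \ref{resolvent}, the numbers
\[
\langle P_\tau\bE^{-1}g,\,X_\tau^{-1}P_\tau\bH^{-1}f\rangle=\langle g,(1+K)_\tau^{-1}f\rangle
\]
are bounded. Hence $\langle\bE^{-1}g,N\bH^{-1}f\rangle=0$. Moreover, $N$ annihilates $\bH^{-1}(1+K)f=X\bE^\tr f$, and $N^\tr$ annihilates $\bE^{-1}(1+K^\tr)g=X^\tr\bH^\tr g$. (The functions $\bE^\tr f$ and $\bH^\tr g$ are bounded and have bounded support.) By Step 2, $N=0$, a contradiction.

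\emph{Step 4.} Put $P'=P_{\tau+T}-P_\tau$. The Schur complement of the block $(0,\tau)$ in $X_{\tau+T}$, as an operator on $L^2(\tau,\tau+T)$, is
\[
1+P'RP'-P'RP_\tau X_\tau^{-1}P_\tau RP' .
\]
Its distance from $1$ tends to $0$, by Step 3 and the compactness of $R$. By \eqref{Xtau} and triangularity, its translate to $(0,T)$ is $\bH^{-1}(1+K_\tau)(\bE^{-1})^\tr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $\rho$ belong to series I, and define $M$ from the above $h,e$ by \eqref{LU}. By Proposition \ref{conv}, the integrals of $K_\tau$ over any square $[0,T]^2$ are bounded. The functions $\ee^{(x+y)/2}K_\tau(x,y)$ are power series in $1-\ee^{-x}$ and $1-\ee^{-y}$ with nonnegative coefficients, so they form a normal family in the unit bidisc. By Lemma \ref{wpos}, it follows that $M$ is $w$-positive.

This kernel solves the equation in \eqref{ric}, with $M(x,0)=h(x)$. By Watson's lemma and Proposition \ref{WH}, the series $1+\sum h^{(p)}(0)u^{-p-1}$ equals \eqref{I}. Hence $M$ is the hook kernel of $\rho$, and $[\psi_{pq}]$ is TN. If $t$ were $0$, then \eqref{pieri} would give $M=0$, contradicting (a). So $t>0$ and $\rho$ is admissible. Since $H$ has infinitely many poles, $\varphi_\rho>0$ by Proposition \ref{basic}(iii).

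Series II is obtained by passing to limits, since each $\psi(\mu)$ is a polynomial in the coefficients of $H_\rho$. First let
\[
H_\rho(u)=\prod_{j=1}^d\frac{u+b_j}{u-a_j},\qquad -b_j<c<a_j,\quad c\notin\Z+\hf,
\]
with the zeros and poles prescribed in II. Let the zeros of $A$ be $a_1,\dots,a_d$ and the negative half-integers less than $c$. Let the zeros of $B$ be $b_1,\dots,b_d$ and the negative half-integers less than $-c$. We can choose such $A,B$ in $\mathcal A$. Replace $A$ by $nA$ and let $n\to\infty$. The integral in \eqref{sigma} tends to $0$. So $c$ is neutral for large $n$, and $\sigma_k\to\sum_{j\le d}(a_j^k-(-b_j)^k)$. Thus $\rho$ is a limit of functionals of series I.

A general function \eqref{II} is a limit of finite products with $\gamma=0$ and all $\alpha_i,\beta_i>0$ that keep the prescribed zeros and poles. These are covered by the previous case. If $c$ is a half-integer, we use there a point slightly nearer to $0$.
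\end{proof}

\section{The exponents}

We turn to necessity. The first task is to continue $H$ and $E$ to the left.

Let $\mathcal C$ be the class of real analytic functions $f$ on $[0,\infty)$ such that
\begin{equation}\label{C}
\det[f^{(j)}(x_i)]_{i,j=0}^{n}\ge0\qquad\text{for all $n\ge0$ and }x_0>\dots>x_n\ge0 .
\end{equation}

\begin{lemma}\label{removal}
A nonzero $f\in\mathcal C$ is positive and log-concave on $(0,\infty)$. If $a=\lim_{x\to\infty}f'/f$ is finite, then $f'-af\in\mathcal C$.
\end{lemma}

\begin{proof}
The cases $n=0,1$ show that $f\ge0$ and that $f'/f$ is nonincreasing on $\{f>0\}$. This excludes zeros in $(0,\infty)$.

Put $x_0=T+s$ in \eqref{C}, integrate against a smooth bump $\chi(s)\ge0$, and divide by $f(T)$. We have $f(T+s)/f(T)\to\ee^{as}$ locally uniformly as $T\to\infty$. Integration by parts shows that the top row tends to a positive multiple of $(1,a,\dots,a^n)$. Now subtract from each column $a$ times the preceding one. This gives \eqref{C} for $f'-af$.
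\end{proof}

Given $f\in\mathcal C$, put $f_0=f$ and
\[
a_{k+1}=\lim_{x\to\infty}f_k'/f_k,\qquad f_{k+1}=f_k'-a_{k+1}f_k .
\]
If $f_k=0$ or the limit is $-\infty$, we stop and set $a_{k+1}=a_{k+2}=\dots=-\infty$. We call the $a_k$ the \emph{exponents} of $f$. Since $f_{k+1}=o(f_k)$, they are nonincreasing. Let $a_\infty$ be their limit.

\begin{proposition}\label{exponents}
Let $f\in\mathcal C$.

{\rm(i)} $\hat f$ is meromorphic in $\Re u>a_\infty$, and is $O(1/u)$ at infinity in every smaller closed half-plane. Its poles there, with multiplicities, are the exponents greater than $a_\infty$. If $a_k>a_{k+1}$, then $\hat f(u)\prod_{j\le k}(u-a_j)$ is positive at $u=a_k$.

{\rm(ii)} If $a_\infty$ is finite, $\hat f$ has no meromorphic continuation to a neighborhood of $a_\infty$.

{\rm(iii)} If $c>a_\infty$ is not an exponent, then $f=f_>+O(\ee^{cx})$, where $f_>$ is an exponential polynomial with minimal annihilator $\prod_{a_j>c}(\partial-a_j)$.
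\end{proposition}

\begin{proof}
(i) Iterating $\hat f_k=(u-a_k)\hat f_{k-1}-f_{k-1}(0)$, we get
\[
\hat f(u)=\sum_{j=1}^k\frac{f_{j-1}(0)}{(u-a_1)\cdots(u-a_j)}+\frac{\hat f_k(u)}{(u-a_1)\cdots(u-a_k)} .
\]
For $c>a_{k+1}$, the function $\ee^{-cx}f_k$ is integrable and log-concave (or zero), so it has bounded variation. Hence $\hat f_k$ is holomorphic and $O(1/u)$ in $\Re u\ge c$. If $a_k>a_{k+1}$, the value in question is
\[
f_{k-1}(0)+\hat f_k(a_k)=\lim_{x\to\infty}\ee^{-a_kx}f_{k-1}(x).
\]
It is positive, because $\ee^{-a_kx}f_{k-1}(x)$ is positive and nondecreasing for $x>0$. This also gives the exact order of each pole.

(ii) Suppose there is a continuation. Poles cannot accumulate, so $a_k=a_\infty$ for large $k$. The recursion then makes $\hat f_k$ holomorphic at $a_\infty$ for large $k$. But $f_k\ge0$, and its abscissa of convergence is $a_\infty$. This contradicts Landau's theorem (A9).

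(iii) Let $a_k$ be the last exponent above $c$. The equation $\prod_{j\le k}(\partial-a_j)y=f_k$ has a solution $y=O(\ee^{cx})$, found by integrating from $+\infty$. Put $f_>=f-y$. Minimality follows from (i).
\end{proof}

\begin{proposition}\label{half}
Let $\rho$ be admissible with $t>0$. Then $h,e\in\mathcal C$. Let $a_k$ be the exponents of $h$, and let $\xi>a_\infty$ be a negative half-integer. Then either $\xi$ is a pole of $H$, or $H$ is rational and all its poles exceed $\xi$. The same holds for $e$ and $E$.
\end{proposition}

\begin{proof}
In a minor of the TN kernel $(\partial_x+\hf)_jM$, divide by the Vandermonde determinant of the $y$'s and let them tend to $0$. By \eqref{flag}, we get $(\partial+\hf)_jh\in\mathcal C$ for every $j\ge0$.

Suppose that $\xi=-j-\hf$ is not a pole of $H$. Both $f=(\partial+\hf)_jh$ and $g=f'-\xi f$ lie in $\mathcal C$. By Proposition \ref{exponents}(i),(ii), the limit of the exponents is the same for $h$, $f$ and $g$. Also, $\xi$ is not an exponent of $f$, and $f$ and $g$ have the same exponents above $\xi$. If there are $k$ of them, then $f_k'-\xi f_k=g_k\ge0$. The next exponent of $f$ is less than $\xi$, so this forces $f_k=0$. Thus $h$ is an exponential polynomial with all exponents above $\xi$.
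\end{proof}

\section{Completeness of the list}

\begin{theorem}\label{nec}
An admissible functional with $t>0$ belongs to series {\rm I} or {\rm II}.
\end{theorem}

Fix such a functional. Let $a_k$ and $b_k$ be the exponents of $h$ and $e$. The argument depends on the sign of $a_\infty+b_\infty$.

\subsection{The Edrei--Thoma case}

\begin{proposition}\label{ET}
If $a_\infty+b_\infty\ge0$, then $\rho$ belongs to series {\rm II}.
\end{proposition}

\begin{proof}
Both limits are finite, so $H$ and $E$ are not rational. Shift by $c=a_\infty$. All exponents of $h$ and $e$ become nonnegative. We claim that the Taylor matrix $S$ of the shifted kernel is TN.

It is obtained from $[\psi_{pq}]$ by a lower unitriangular factor on the left and an upper one on the right. So its leading principal minors are the values of $\psi$ on squares. These are positive by Proposition \ref{basic}(iii).

Let $h_0,h_1,\dots$ be the functions built from $h$ in \S4. Consider a finite matrix $[h_k(x_i)]$ with $x_0>x_1>\cdots$. A minor on consecutive columns $k,k+1,\dots$ equals the determinant \eqref{C} for $h_k$. This determinant is nonnegative and analytic. It is not identically zero, since $h_k$ is not an exponential polynomial. So all such minors are positive for a dense set of tuples $(x_i)$. By (A2) and continuity, $[h_k(x_i)]$ is always TN.

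Further, $h^{(p)}=\sum_kC_{pk}h_k$, where $C_{0k}=\delta_{0k}$ and $C_{p+1,k}=C_{p,k-1}+a_{k+1}C_{pk}$. The matrix $C$ counts lattice paths with nonnegative weights, so it is TN by (A1). Hence $[h^{(p)}(x_i)]$ is TN. Letting the $x_i$ merge at $0$, we get
\[
\det[(-1)^ih^{(p_j+i)}(0)]_{i,j=0}^n\ge0,\qquad p_0<\dots<p_n .
\]
By \eqref{flag}, these are the minors of $S$ on its initial columns. The same argument with $e$ handles the minors on initial rows. The claim now follows from (A3).

The hook Schur functions satisfy the relations \eqref{taylor} \cite[(1.4)]{ORV}. So $S_{pq}$ is the value of $s_{(p|q)}$ under the specialization $s_{(p+1)}\mapsto S_{p0}$. By the Giambelli formula, this specialization is nonnegative on all Schur functions. Then (A8) gives \eqref{II}.

Undo the shift. The series $H_\rho$ and $E_\rho$ converge near infinity, so they coincide with $H$ and $E$. In particular, $E(u)=1/H(-u)$ is meromorphic away from $-c$. Proposition \ref{exponents}(ii) gives $b_\infty=-c$. The conditions at half-integers follow from Proposition \ref{half}.
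\end{proof}

\subsection{The function $\Xi$}
From now on $a_\infty+b_\infty<0$. The function
\[
\Phi(u)=H(u)E(-u)-1
\]
is meromorphic in the strip $a_\infty<\Re u<-b_\infty$. Let $V(f)$ denote the number of sign changes of a function $f$. It is lower semicontinuous under pointwise convergence.

Suppose that $0>a_\infty$ is not an exponent of $h$. Extending $h$ by zero, we can write on all of $\R$
\begin{equation}\label{split}
h=h^\circ+h_>,\qquad h^\circ(x)=O(\ee^{-\varepsilon|x|}),
\end{equation}
where $h_>$ is the exponential polynomial of Proposition \ref{exponents}(iii), with positive exponents. Near $i\R$, the two-sided Laplace transform of $h^\circ$ is $H-1$. We use the same notation for $e$.

\begin{proposition}\label{LPprop}
Either $\Phi=0$, or $\Phi=1/\Xi$ with $\Xi\in\LP$. In both cases $a_\infty=b_\infty=-\infty$.
\end{proposition}

\begin{proof}
Let $\Phi\ne0$. After a shift, $0$ lies in the strip, $H(0)$ and $E(0)$ are finite, and $\Phi(0)\ne0$. Substitute \eqref{split} and its analog for $e$ into \eqref{LU}. The terms containing $h_>$ or $e_>$ add up to a kernel of finite rank $r$. Thus
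\[
M(x,y)=\varkappa(x-y)+\sum_{i=1}^r\phi_i(x)\chi_i(y)+O(\ee^{-\varepsilon(x+y)}),
\]
where $\varkappa(x)=h^\circ(x)+e^\circ(-x)+\int_\R h^\circ(x+s)e^\circ(s)\,ds$. The function $\varkappa$ decays exponentially, and its two-sided Laplace transform is $\Phi$.

We claim that, for continuous $g$ with compact support,
\begin{equation}\label{var}
V(\varkappa*g)\le V(g)+1 .
\end{equation}
Let $\varkappa*g$ alternate in sign at $x_0<\dots<x_m$. Fix $n>r$, take $T$ large, and put
\[
g_T(y)=\sum_{l=1}^nc_l\,g(y-lT).
\]
Choose $(c_l)$ to be a vertex of the polytope cut out of $[-1,1]^n$ by the $r$ equations $\langle\chi_i,g_T\rangle=0$. Then at least $n-r$ of the $c_l$ equal $\pm1$. As $T\to\infty$,
\[
(Mg_T)(x_j+lT)=c_l\,(\varkappa*g)(x_j)+o(1).
\]
By (A5), $(n-r)m\le V(Mg_T)\le V(g_T)\le n(V(g)+1)$. Letting $n\to\infty$ gives \eqref{var}.

Multiplying by nonnegative cutoffs, we extend \eqref{var} to polynomials $g$. On polynomials, convolution with $\varkappa$ acts as $\Phi(\partial)$. Let $f$ be a real polynomial of degree $n$ with $n$ simple real zeros. Then $g=\Phi(\partial)^{-1}f$ has degree $n$ and at least $n-1$ real zeros. So all its zeros are real. Let $f$ tend to $x^n$ and apply (A6). We get $1/\Phi\in\LP$.

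In either case $\Phi$ is meromorphic in $\C$. The identity $H(u)E(-u)=1+\Phi(u)$ then continues $H$ and $E$ meromorphically to $\C$. Proposition \ref{exponents}(ii) finishes the proof.
\end{proof}

\subsection{Zeros and poles of the factors}
We now know that $H$ and $E$ have property (b) of Proposition \ref{WH}. It remains to see how they share the zeros and poles of $1+\Phi$.

\begin{lemma}\label{sep}
If $H(\zeta)=E(\eta)=0$, then $\Re(\zeta+\eta)\le0$ and $\zeta+\eta\ne0$.
\end{lemma}

\begin{proof}
The function $H$ has finitely many zeros in $\Re u\ge\Re\zeta-1$. Let $D$ be the polynomial with these zeros, one copy of $\zeta$ omitted. Put $f=D(\partial)\chi$, where $\chi\in C_c^\infty(0,1)$ and $\hat\chi(\zeta)\ne0$. In this half-plane, the only singularity of $\hat f/H$ is a simple pole at $\zeta$. Moving the contour in the inversion formula gives
\[
(\bH^{-1}f)(s)=C\ee^{\zeta s}(1+O(\ee^{-s})),\qquad C\ne0 .
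\]
Choose $g$ in the same way for $E$ and $\eta$. Since $1+M=\bH\bE^\tr$,
\[
\langle g,(1+M)_\tau^{-1}f\rangle=C'\int_0^\tau\ee^{(\zeta+\eta)s}(1+O(\ee^{-s}))\,ds,\qquad C'\neq0 .
\]
By Lemma \ref{resolvent} this is bounded in $\tau$, which gives both assertions.
\end{proof}

\begin{lemma}\label{cancel}
Let $\Phi\ne0$. If $a$ is a pole of $H$, then $E(-a)\ne0$. The same holds with $H$ and $E$ exchanged.
\end{lemma}

\begin{proof}
Assume the contrary and shift by $a$. Now $0$ is a pole of $H$ and $E(0)=0$. Write $e=e^\circ+e_>$. The translates of $e_>$ span a space of some dimension $r$. Its exponents are real, so its elements are determined by their values at any $r$ points.

Put $g(y)=1+\cos y$. For $T=2\pi,4\pi,\dots$ consider the measure on $\R$
\[
\nu_T=g(y)\mathbf 1_{y<T}\,dy+\sum_{j=1}^rc_j\delta_{T+j}.
\]
Choose the $c_j$ so that $\nu_T$ annihilates this space. By periodicity they do not depend on $T$. As $T\to\infty$, locally uniformly in $s\ge0$,
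\[
g(s)+\int e(y-s)\,\nu_T(dy)=g(s)+\int e^\circ(y-s)\,\nu_T(dy)\longrightarrow
E(0)+\Re\bigl(E(-i)\ee^{is}\bigr).
\]
By \eqref{LU}, the integral $\int_0^\infty M(x,y)\,\nu_T(dy)$ therefore converges pointwise to
\[
f=\bH\bigl[\Re(E(-i)\ee^{ix})\bigr]-g .
\]

Let $a_1,\dots,a_n$ be the nonnegative poles of $H$, and let $\mathcal W$ be the null space of $\prod_{k\le n}(\partial-a_k)$. It contains the constants, since $a_n=0$. By Proposition \ref{exponents}(iii), $\bH[\ee^{ix}]\in H(i)\ee^{ix}+\mathcal W+o(1)$. Hence
\[
f(x)\in\Re\bigl(\Phi(i)\ee^{ix}\bigr)+\mathcal W+o(1),\qquad x\to\infty .
\]
The same proposition shows that $h_0,\dots,h_{n-1}$ differ by $o(1)$ from a basis of $\mathcal W$. So for some real linear combination $\ell$ of $h,h',\dots,h^{(n-1)}$,
\[
f+\ell=\Re\bigl(\Phi(i)\ee^{ix}\bigr)+o(1).
\]
Since $\Phi(i)=1/\Xi(i)\ne0$, we get $V(f+\ell)=\infty$.

On the other hand, by \eqref{flag}, $\ell$ is a pointwise limit of linear combinations of $n$ functions $M(\cdot,y_j)$. So $f+\ell$ is a pointwise limit of images under $M$ of measures that are nonnegative apart from $n+r$ atoms. By (A5), $V(f+\ell)\le2(n+r)$, a contradiction.
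\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
By Propositions \ref{ET} and \ref{LPprop}, two cases remain.

Let $\Phi=0$. Then $H(u)=1/E(-u)$ is meromorphic in $\C$ and tends to $1$ at infinity. So $H(u)=\prod_{j\le d}(u+b_j)/(u-a_j)$, with $d\ge1$. Lemma \ref{sep} gives $-b_d<a_d$. Let $c$ be the point of $[-b_d,a_d]$ nearest to $0$. Then $H$ has the form \eqref{II}. If $c<0$, then $c=a_d$, and the half-integers in $(c,0)$ are poles by Proposition \ref{half}. The case $c>0$ is symmetric. So $\rho$ belongs to series II.

Let $\Phi=1/\Xi$. Neither $H$ nor $E$ is rational, since otherwise $H_\rho(u)E_\rho(-u)=1$ would give $\Phi=0$. By Proposition \ref{half}, all negative half-integers occur among the $a_k$ and among the $b_k$. By Lemma \ref{cancel}, the zeros of $\Xi$ are the $a_k$ together with the $-b_k$, with multiplicities added. So $\Xi(u)=A(u)B(-u)$, where $A,B\in\LP$ have zeros $a_k$ and $b_k$, and $B$ is positive near $+\infty$. The functions $AH$ and $BE$ are entire and have the same zeros as $H$ and $E$.

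To find the sign of $A$, take $k$ with $a_{k+1}<a_k<-b_1$. Then $B(-a_k)>0$, and $E(-a_k)>0$ because $e\ge0$. The identity $(AH)(u)(BE)(-u)=1+\Xi(u)$ gives $(AH)(a_k)>0$. By Proposition \ref{exponents}(i), the function $A(u)/\prod_{j\le k}(u-a_j)$ is positive at $a_k$. It has no zeros to the right of $a_k$, so $A$ is positive near $+\infty$. Thus $A,B\in\mathcal A$.

Finally, let $H(\zeta)=E(-\zeta')=0$. By Lemma \ref{sep}, $\Re\zeta\le\Re\zeta'$. Both points solve $\Xi=-1$. If their real parts were equal, \eqref{mono} would give $\zeta'\in\{\zeta,\bar\zeta\}$. Then $H(\zeta')=0$, contrary to Lemma \ref{sep}. So the inequality is strict. Each of $H$ and $E$ has finitely many zeros in any right half-plane. Hence some line $\Re u=c$ with $\Xi(c)\ne0$ has all zeros of $H(u)$ on its left and all zeros of $E(-u)$ on its right. Properties (a)--(c) hold, and $\rho$ belongs to series I by Proposition \ref{WH}.
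\end{proof}

\section{The exceptional specializations}

\begin{proposition}\label{exc}
The admissible functionals with $t\notin(0,\infty)$ are exactly those of series {\rm III}.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_\rho$. If $H_\rho=(u+b)/(u-a)$, then $t=a+b$ and $M=t\,\ee^{ax+by}$. So $\varphi$ vanishes off the hooks, and
\begin{equation}\label{beta}
\varphi(p\,|\,q)=\frac{(a+\hf)_p\,(b+\hf)_q}{(a+b+1)_{p+q}} .
\end{equation}
This is nonnegative in series III.

Conversely, let $\rho$ be admissible. If $\varphi(0\,|\,1)=0$, then $E_\rho(u)=1+t/(u+\hf)$, which is the case $b=-\hf$. Likewise $\varphi(1\,|\,0)=0$ is the case $a=-\hf$. Put $n=p+q+1$ and $D=\varphi(p+1\,|\,q)+\varphi(p\,|\,q+1)$. Then $0\le D\le\varphi(p\,|\,q)$, and \eqref{hooks} reads
\begin{equation}\label{phihook}
tD-n\bigl(\varphi(p\,|\,q)-D\bigr)=r_{pq}\,\varphi(p\,|\,0)\,\varphi(0\,|\,q),\qquad
r_{pq}=\frac{(t)_{p+1}(t)_{q+1}}{(t)_{n}} .
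\end{equation}

\emph{Case $t<-1$.} The left side of \eqref{phihook} is nonpositive, while $r_{p1}=t(t+1)/(t+p+1)>0$ for large $p$. So if $\varphi(0\,|\,1)\ne0$, then $\varphi$ vanishes on some row. If $\varphi(1\,|\,0)\ne0$, it vanishes on some column. These cannot both happen, since $\varphi$ would then vanish on all large diagrams.

\emph{Case $t\notin\R$.} By Stirling's formula, $\arg r_{pp}=\Im t\cdot\log p+\mathrm{const}+o(1)$. So $\Im r_{pp}$ and $\Im t$ have opposite signs for some $p$. The imaginary part of \eqref{phihook} then shows that $\varphi$ vanishes on a row or a column. After transposing if necessary, $\varphi(1^{l+1})=0<\varphi(1^l)$ for some $l\ge1$. We show that $l=1$.

The function $E_\rho(u)(u+\hf)_l$ is a monic polynomial of degree $l$. So by \eqref{eval}, $\rho$ is evaluation at some $(x_1,\dots,x_l)\in\C^l$. The determinantal formula \cite[(6.3)]{BO} gives $\psi(N^l)=\prod_j(y_j)_N$, where $y_j=j-l-x_j$. Note that $\sum y_j=t-l(l-1)/2$.

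In \eqref{poisson}, almost every $\omega$ annihilates all $s_{(1^k)}$ with $k>l$. Hence $\varphi(N^l)=\int s_{(1^l)}(\omega)^NP(d\omega)>0$. Therefore
\[
\frac{\varphi((N+1)^l)}{\varphi(N^l)}=\prod_{j=1}^l\frac{N+y_j}{lN+t+j-1}
\]
is a rational function of $N$ with real coefficients. Its possible poles all lie on one side of the real axis, so it has none. The $y_j$ are thus the numbers $(t+j-1)/l$ in some order, and $\sum y_j=t+(l-1)/2$. Comparing the two sums gives $l=1$.

\emph{Case $-1<t<0$.} Here $\psi(\mu)\le0$ for all $\mu\ne\varnothing$. So $h$ and $e$ are negative, and all $2\times2$ minors of $M$ are nonpositive. By \eqref{flag}, $|h|$ and $|e|$ are log-convex. By Proposition \ref{basic}(i), $M(x+s,y+s)\to0$ as $s\to\infty$. Hence
\[
-M(x,y)=\int_0^\infty|h(x+s)|\,|e(y+s)|\,ds .
\]
Log-convexity means that the kernels $|h(x+s)|$ and $|e(y+s)|$ have nonnegative $2\times2$ minors. By the Cauchy--Binet formula, so does $M$. These minors therefore vanish, and $M=h(x)e(y)/t$. Now \eqref{ric} gives $M=t\,\ee^{ax+by}$ with real $a,b$, and \eqref{beta} forces $a,b\ge-\hf$.
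\end{proof}

Theorem \ref{main} follows from Theorems \ref{suff} and \ref{nec} and Proposition \ref{exc}.

\section{Appendix}

Here are the classical results used above. General references for (A1)--(A5) are \cite{Ka} and \cite{P}.

\smallskip
(A1) Compositions of TN matrices or kernels are TN when they converge. The kernels $\ee^{xy}$ and $z^p$ ($z\ge0$, $p=0,1,\dots$) and the matrix $[1/(q-p)!]$ are TN. So is the path matrix of a planar acyclic network with nonnegative weights and compatibly ordered sources and sinks.

(A2) (Fekete.) If all minors of a finite matrix on consecutive rows and consecutive columns are positive, then all its minors are positive.

(A3) (Gasca--Pe\~na \cite{GP}.) Suppose that the leading principal minors of a square matrix are positive, and that all minors on initial rows and all minors on initial columns are nonnegative. Then the matrix is TN.

(A4) If a square TN matrix is divided into blocks with square diagonal blocks $D_1,D_2$, then its determinant is at most $\det D_1\det D_2$.

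(A5) Let $K$ be a continuous TN kernel and $\nu$ a real measure with compact support. Suppose that the half-line splits into $n+1$ intervals, points allowed, on each of which $\nu$ has one sign. Then $\int K(x,y)\,\nu(dy)$ has at most $n$ sign changes.

(A6) (P\'olya--Schur \cite{PS}.) Let $\Xi$ be a real power series with $\Xi(0)\ne0$. If all the polynomials $\Xi(\partial)x^n$ have only real zeros, then $\Xi\in\LP$.

(A7) (Schoenberg \cite{S1}.) Let $\Psi\in\LP$ be positive on an open interval $I$ and not of the form $C\ee^{\delta u}$. Then in the strip $\Re u\in I$ the function $1/\Psi$ is the two-sided Laplace transform of a function $F_0$ such that $F_0(x-y)$ is TN.

(A8) (Edrei--Thoma \cite{ASW}, \cite{E}, \cite{T}.) If a specialization is nonnegative on all Schur functions, then it sends $\sum_{k\ge0}s_{(k)}z^k$ to $\ee^{\gamma z}\prod_i(1+\beta_iz)/(1-\alpha_iz)$, where $\alpha_i,\beta_i,\gamma\ge0$ and $\sum(\alpha_i+\beta_i)<\infty$.

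(A9) The Laplace transform of a nonnegative function is singular at its abscissa of convergence, if that is finite (Landau, see \cite{W}). If $f,g$ are continuous on the one-point compactification of $i\R$, then $W(f)W(g)-W(fg)$ is compact \cite{BS}.

\end{document}
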